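\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sat}{sat}
\newcommand{\BF}{\textup{Berge-}F}
\newcommand{\HH}{\mathcal H}

\title{A short proof of the linear bound for Berge saturation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph $F$ with at least one edge, $\sat_k(n,\BF)$ denotes the
smallest size of a maximal Berge-$F$-free $k$-uniform hypergraph on $n$
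vertices. Xie recently showed that $\sat_k(n,\BF)=O_{F,k}(n)$ for all
such $F$ and all $k\ge2$, which is the single-graph case of a conjecture
of English, Gordon, Graber, Methuku and Sullivan. We give a short proof
that does not rely on any previously known case. If every edge of $F$
has an endpoint of degree at least $k$, we use a minimum vertex cover.
Otherwise, we read off the construction from a list of the vertices
of $F$ sorted by degree.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $F$ be a graph. A hypergraph $\HH$ \emph{contains a Berge-$F$} if
there are injections $\varphi:V(F)\to V(\HH)$ and $\psi:E(F)\to E(\HH)$
such that $\varphi(x),\varphi(y)\in\psi(xy)$ whenever $xy\in E(F)$.
Otherwise $\HH$ is \emph{Berge-$F$-free}. A $k$-uniform hypergraph is
\emph{Berge-$F$-saturated} if it is maximal among the Berge-$F$-free
$k$-uniform hypergraphs on its vertex set. The least number of
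hyperedges in such a hypergraph with $n$ vertices is denoted by
$\sat_k(n,\BF)$.

The case $k=2$ is the graph saturation problem of Erd\H{o}s, Hajnal and
Moon~\cite{EHM}, for which K\'aszonyi and Tuza~\cite{KT} found a linear
upper bound. For general $k$, a theorem of Pikhurko~\cite{Pik} on finite
families of forbidden hypergraphs yields the bound $O_{F,k}(n^{k-1})$.
In the first paper on Berge saturation, English, Gordon, Graber, Methuku
and Sullivan~\cite{EGGMS} predicted that the linear bound persists in
every uniformity. Their conjecture concerns the number
$\sat_k(n,\textup{Berge-}\mathcal F)$, defined as above but with all
members of a family $\mathcal F$ forbidden at once.

\begin{conjecture}[English et al.~\cite{EGGMS}]\label{conj:family}
If $k\ge2$ and $\mathcal F$ is a finite nonempty family of graphs, none
of them edgeless, then
$\sat_k(n,\textup{Berge-}\mathcal F)=O_{\mathcal F,k}(n)$.
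\end{conjecture}

For a single graph $F$, English, Gerbner, Methuku and Tait~\cite{EGMT}
settled the uniformities $3$, $4$ and $5$. For all $k$, their results
include the graphs with a tree component and those with vertex cover
number $\beta(F)>k$. Gerbner, Patk\'os, Tuza and Vizer~\cite{GPTV}
treated, among others, the graphs whose two smallest degrees occur at
adjacent vertices. English, Kritschgau, Nahvi and Sprangel~\cite{EKNS}
gave sufficient conditions in terms of minimum degree and of girth.
Finally, Xie~\cite{Xie} handled all the graphs left open
by~\cite{KT,EGMT}, and so obtained the following theorem.

\begin{theorem}[Xie~\cite{Xie}]\label{thm:main}
Let $k\ge2$ and let $F$ be a graph with at least one edge. Then
\[
 \sat_k(n,\BF)=O_{F,k}(n).
\]
\end{theorem}

The purpose of this note is to give a simpler, self-contained proof.

The framework is taken from earlier work. Construction~\ref{con:initial}
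is a variant of~\cite[Construction~3.1]{Xie}, which develops
\cite[Construction~2.1]{EGMT}. We bound its extensions by the greedy
star argument of~\cite[Lemma~4.2]{EKNS}. Removing one vertex from a
minimum vertex cover is an idea of~\cite{KT}. It was applied to Berge
hypergraphs in~\cite[Theorem~2.5]{EGMT}, whose proof we follow when
$\beta(F)>k$ in our first case, and in~\cite[Section~4]{EKNS}. The
parameter
\begin{equation}\label{eq:d}
 d=\min_{xy\in E(F)}\max\{d_F(x),d_F(y)\}
\end{equation}
is the one used in~\cite{Xie}. So is the plan of our second case, which
is to delete a star and count the vertices of degree at least $d$;
a special case of this count appears in~\cite{GPTV}.

The main change is that we compare $k$ with $d$ instead of with
$\beta(F)$. The vertex cover argument turns out to work whenever
$d\ge k$, however small $\beta(F)$ is. When $d<k$, sorting the vertices
by degree produces both the star and the sets that the construction
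requires. These sets are automatically distinct and of size less
than $k$, and our variant of the construction does not need their sizes
to be equal. This removes the exchange lemma, the use of Hall's theorem,
the edge coloring and the degeneracy argument of~\cite{Xie}, together
with its appeals to~\cite{KT,EGMT}.

Section~\ref{sec:prelim} contains notation and an observation on sorted
sets. The construction and the two cases are in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Graphs and hypergraphs are finite and have no loops or repeated edges;
isolated vertices are allowed. We write $N_F(v)$ for the neighborhood of
$v$, $d_F(v)$ and $d_{\HH}(v)$ for degrees, and $[q]$ for
$\{1,\ldots,q\}$. The subgraphs of $F$ induced by $R$ and by
$V(F)\setminus R$ are $F[R]$ and $F-R$. The \emph{$k$-uniform expansion}
of a graph is obtained by enlarging each edge with $k-2$ new vertices of
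its own. If $(\varphi,\psi)$ is a Berge-$F$ in $\HH$, then, as $\psi$ is
injective,
\begin{equation}\label{eq:degree}
 d_{\HH}(\varphi(v))\ge d_F(v)\qquad(v\in V(F)).
\end{equation}

\subsection{Choosing distinct subsets}

A set $Q$ is \emph{matchable} to sets $P_1,\ldots,P_q$ if there is an
injection $\rho:Q\to[q]$ with $z\in P_{\rho(z)}$ for all $z\in Q$.
We allow $q=0$.

\begin{lemma}\label{lem:distinct}
Let $Q_1,\ldots,Q_r$ be subsets of a finite set $S$, at most $t$ of them
nonempty, and let $q=\max_i|Q_i|$. Then there are distinct sets
$P_1,\ldots,P_q\subseteq S$, each of size at most $t$, to which every
$Q_i$ is matchable.
\end{lemma}

\begin{proof}
Order $S$ linearly. Let $P_j$ consist of the $j$th smallest elements of
those $Q_i$ that have at least $j$ elements. Then $1\le|P_j|\le t$, and
$Q_i$ is matched by sending its $j$th element to $j$. For $j<q$, the
minimum of $P_{j+1}$ is the $(j+1)$st element of some $Q_i$, whose $j$th
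element is smaller and belongs to $P_j$. Hence
$\min P_1<\cdots<\min P_q$, and the sets are distinct.
\end{proof}

\section{The construction and proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We build a hypergraph that contains a fixed Berge copy of $F-R$, and in
which all but boundedly many vertices can stand in for any vertex
of $R$. Throughout, $n$ is large in terms of $F$ and $k$.

\subsection{The construction}

\begin{construction}\label{con:initial}
Suppose that $u\in R\subseteq V(F)$ and
$P_1,\ldots,P_q\subseteq V(F)\setminus R$ are such that
\begin{enumerate}[(i),itemsep=0pt]
\item every edge of $F[R]$ contains $u$;
\item the sets $P_j$ are distinct and have size less than $k$;
\item for each $v\in R$, the set $Q_v=N_F(v)\setminus R$ is matchable to
$P_1,\ldots,P_q$, say by $\rho_v$.
\end{enumerate}
Take the $k$-uniform expansion of $F-R$, and add fewer than $k!$
isolated vertices so that the resulting vertex set $Z$ has
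$|Z|\equiv n\pmod{k!}$. Add $n-|Z|$ further vertices and divide them
into \emph{blocks} of size $k!$. For every block $B$ and every
$j\in[q]$, partition $B$ arbitrarily into sets of size $k-|P_j|$, and
make the union of each of these sets with $P_j$ a hyperedge. Call the
resulting $k$-uniform hypergraph $\HH_0$.
\end{construction}

The size of $Z$ is bounded in terms of $F$ and $k$. By (ii), each vertex
$x\notin Z$ lies in exactly $q$ hyperedges $h_1(x),\ldots,h_q(x)$, where
$h_j(x)\cap Z=P_j$. Each of them meets only one block.

\begin{lemma}\label{lem:construction}
If $\HH\supseteq\HH_0$ is a Berge-$F$-free $k$-uniform hypergraph on
$V(\HH_0)$, then $|E(\HH)|=O_{F,k}(n)$.
\end{lemma}

\begin{proof}
Put $b=|Z|+k\cdot k!\cdot|R|$. It is enough to show that every vertex
outside $Z$ has degree at most $\binom b{k-1}$ in $\HH$, for then
$|E(\HH)|\le\binom{|Z|}k+\binom b{k-1}n$.

Suppose that $x\notin Z$ has larger degree. Set $\varphi(u)=x$, and
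$\varphi(z)=z$ for $z\in V(F)\setminus R$. Let $Y$ initially be the union
of $Z$ and the block of $x$. For each $v\in R\setminus\{u\}$ in turn,
choose a hyperedge $e_v\ni x$ of $\HH$ with $e_v\nsubseteq Y$, choose
$\varphi(v)\in e_v\setminus Y$, and add to $Y$ all blocks that meet
$e_v$. Such a hyperedge always exists, because $|Y|\le b$ throughout.
The vertices $\varphi(v)$ with $v\in R$ lie in different blocks, and the
hyperedges $e_v$ are distinct. By (i), the following table defines
$\psi$ on all of $E(F)$.
\[
 \begin{array}{l|l|l}
 \text{edge of }F&\text{image under }\psi&\text{blocks met}\\ \hline
 yz\text{ with }y,z\notin R&\text{the expansion of }yz&\text{none}\\
 vz\text{ with }v\in R,\ z\in Q_v&h_{\rho_v(z)}(\varphi(v))
   &\text{only that of }\varphi(v)\\
 uv\text{ with }v\in R\setminus\{u\}&e_v&\text{at least two}
 \end{array}
\]
The last column and the injectivity of each $\rho_v$ show that $\psi$ is
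injective. So $(\varphi,\psi)$ is a Berge-$F$ in $\HH$, which is
impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
It suffices to find $u$, $R$ and $P_1,\ldots,P_q$ satisfying (i)--(iii)
for which $\HH_0$ is Berge-$F$-free. Indeed, $\HH_0$ then extends to a
Berge-$F$-saturated hypergraph, to which Lemma~\ref{lem:construction}
applies. Let $d$ be given by~\eqref{eq:d}.

\smallskip
\noindent\textit{Case 1: $d\ge k$.}
Let $\{u,s_1,\ldots,s_q\}$ be a minimum vertex cover of $F$, so that
$q=\beta(F)-1$. Put $S=\{s_1,\ldots,s_q\}$, $R=V(F)\setminus S$ and
\[
 P_j=\begin{cases}
 \{s_j\}&\text{if }q<k,\\
 \{s_j,s_{j+1},\ldots,s_{j+k-2}\}&\text{if }q\ge k,
 \end{cases}
\]
with indices modulo $q$. Condition (i) holds because $S\cup\{u\}$ is a
vertex cover. Condition (ii) holds because cyclic intervals of length
$k-1<q$ with different starting points are distinct, as are the
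singletons. The map $s_j\mapsto j$ gives (iii).

Suppose that $(\varphi,\psi)$ is a Berge-$F$ in $\HH_0$, and consider any
edge $xy$ of $F$. Since $d\ge k$, we may assume that $d_F(x)\ge k$, and
then $\varphi(x)$ has degree at least $k\ge2$ by~\eqref{eq:degree}. The
vertices of $Z\setminus S$ have degree at most one, so $\varphi(x)$ lies
in $S$ or in a block. In the latter case its degree is $q$, so $q\ge k$.
Every hyperedge through $\varphi(x)$ then has its other $k-1$ vertices
in $S$, and in particular $\varphi(y)\in S$. Thus $\varphi^{-1}(S)$ is a
vertex cover of $F$ with at most $\beta(F)-1$ vertices, a contradiction.

\smallskip
\noindent\textit{Case 2: $d<k$.}
List the vertices of $F$ in nondecreasing order of degree. Let $u$ be
the first vertex that has an earlier neighbor, and let $R$ consist of
$u$ and its earlier neighbors. The maximum in~\eqref{eq:d} is always
attained at the later endpoint of the edge, so $d_F(u)=d$. Put
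\[
 A=\{v\in V(F):d_F(v)\ge d\},\qquad S=A\setminus R.
\]
Then $|S|<|A|$, since $u\in A\cap R$.

The vertices before $u$ form an independent set. Hence (i) holds, and
each set $Q_v=N_F(v)\setminus R$ with $v\in R$ consists of vertices
after $u$, so $Q_v\subseteq S$. Every $v\in R$ has degree at most $d$
and has a neighbor in $R$, so $|Q_v|<d$. Moreover $|R|+|Q_u|=d+1$, so
either $|R|\le d$, or $|R|=d+1$ and $Q_u=\varnothing$. Either way, at
most $d$ of the sets $Q_v$ are nonempty. Lemma~\ref{lem:distinct} with
$t=d<k$ now provides sets $P_1,\ldots,P_q\subseteq S$ satisfying (ii)
and (iii), with $q<d$.

If $d=1$, then $q=0$, and $\HH_0$ has only $|E(F-R)|<|E(F)|$ hyperedges,
too few for a Berge-$F$. If $d\ge2$, then every vertex outside $S$ has
degree less than $d$ in $\HH_0$. Indeed, block vertices have degree $q$,
a vertex $z\notin S$ of $F-R$ has degree at most $d_F(z)<d$, and the
vertices of $Z$ not in $F-R$ have degree at most one.
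By~\eqref{eq:degree}, a Berge-$F$ in $\HH_0$ would therefore map $A$
injectively into the smaller set $S$. So $\HH_0$ is Berge-$F$-free in
this case too.
\end{proof}

\begin{remark}
Case~1 also proves Conjecture~\ref{conj:family} when every edge of every
member of $\mathcal F$ has an endpoint of degree at least $k$. Build
$\HH_0$ from a member $F$ with the smallest vertex cover number. The
same argument excludes Berge copies of all members from $\HH_0$, and
Lemma~\ref{lem:construction} bounds any Berge-$\mathcal F$-saturated
extension. We make no claim about arbitrary families.
\end{remark}

\section*{Declaration on the use of generative AI}
This note, including its proofs, was produced by the AI model Claude
(Anthropic).

\end{document}
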